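\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\n}{\mathbf{n}}

\title{The Mean Square in the Abelian Group Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The abelian group problem asks for the size of the error term $\Delta(x)$ in the
count of finite abelian groups of order at most $x$. We prove an asymptotic
formula for $\int_1^X\Delta(x)^2dx$ with two main terms and a power-saving
error. This confirms a conjecture of Ivi\'c from 1987 in the case of abelian
groups, and replaces Heath-Brown's upper bound $X^{4/3}(\log X)^{89}$ by the true
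order $X^{4/3}\log X$. We also show that each of $\pm\Delta(x)$ is
$\gg x^{1/6}\sqrt{\log x}$ for a positive proportion of $x$, and that
$\Delta(x)=\Omega_\pm\big(x^{1/6}\exp(c\sqrt{\log x}/\log\log x)\big)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $a(n)$ be the number of isomorphism classes of abelian groups of order $n$,
and let $A(x)=\sum_{n\le x}a(n)$. By the structure theorem, $A(x)$ counts the
lattice points $(n_1,n_2,\ldots)$ with positive coordinates in the region
$n_1n_2^2n_3^3\cdots\le x$. Equivalently,
\[
  Z(s):=\sum_{n\ge1}\frac{a(n)}{n^s}=\zeta(s)\zeta(2s)\zeta(3s)\cdots
  \qquad(\Re s>1).
\]
Taking the first six poles of $Z(s)$ into account, we write
\[
  A(x)=\sum_{j=1}^6c_jx^{1/j}+\Delta(x),\qquad c_j=\prod_{k\ne j}\zeta(k/j).
\]
The \emph{abelian group problem} is to determine the size of $\Delta(x)$.

Erd\H{o}s and Szekeres~\cite{ES} began the subject by proving
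$A(x)=c_1x+O(x^{1/2})$. Kendall and Rankin~\cite{KR} found the second main term
and Richert~\cite{Ri} the third. Many refinements led to the bound
$\Delta(x)\ll x^{1/4+\epsilon}$ of Robert and Sargos~\cite{RS}; see~\cite{IKKN}
for the history. It is expected that $\Delta(x)\ll x^{1/6+\epsilon}$.

The main support for the exponent $\frac16$ comes from the mean square.
Ivi\'c~\cite{Iv86} proved that $\int_1^X\Delta(x)^2dx\ll X^{39/29}\log^2X$, and
Heath-Brown~\cite{HB91} reached the right power of $X$ with
\begin{equation}\label{eq:HB}
  \int_1^X\Delta(x)^2dx\ll X^{4/3}(\log X)^{89}.
\end{equation}
To our knowledge this is still the best published bound. (The origin of the
exponent $89$ is discussed in~\cite{DPT}.) In the other direction,
Ivi\'c~\cite{Iv87} showed that the integral is $\Omega(X^{4/3}\log X)$.

In the same paper Ivi\'c considered the error terms attached to general products
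$\zeta(a_1s)\cdots\zeta(a_ks)$ with $a_1\le\cdots\le a_k$. He
conjectured~\cite[(5.7)]{Iv87} that their mean squares satisfy asymptotic
formulas of the same order as his lower bounds. For abelian groups the prediction
is
\begin{equation}\label{eq:conj}
  \int_1^X\Delta(x)^2dx\sim CX^{4/3}\log X.
\end{equation}
The conjecture is known for $k=2$, and Cao, Tanigawa, and Zhai~\cite{CTZ} proved
it for $k=3$ when $a_3<a_1+a_2$. Their method needs the strict inequality, so it
does not apply even to $\zeta(s)\zeta(2s)\zeta(3s)$.

Our main result proves~\eqref{eq:conj} and identifies the next term.

\begin{theorem}\label{thm:main}
There are constants $C>0$, $C'$, and $\lambda>0$ such that
\[
  \int_1^X\Delta(x)^2dx=CX^{4/3}\log X+C'X^{4/3}+O\big(X^{4/3-\lambda}\big).
\]
\end{theorem}

\begin{remark}\label{rem:constants}
The leading constant is $C=2^{1/3}\mathfrak S/(48\pi^2)$. With
$e(\theta)=e^{2\pi i\theta}$,
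\[
  \mathfrak S=\prod_p\Big(1-\frac1p\Big)\int_0^1
  \bigg|\Big(1-\frac{e(-\theta)}{p^{5/6}}\Big)\Big(1-\frac{e(-2\theta)}{p^{2/3}}\Big)
  \prod_{j\ge3}\Big(1-\frac{e(j\theta)}{p^{j/6}}\Big)\bigg|^{-2}d\theta .
\]
The constant $C'$ is given by~\eqref{eq:alpha} and~\eqref{eq:CC}. The proof
allows $\lambda=10^{-11}$, and we have not tried to optimize this.
\end{remark}

Less has been known about the sign of $\Delta(x)$. Balasubramanian and
Ramachandra~\cite{BR} proved that $\Delta(x)=\Omega(x^{1/6}\sqrt{\log x})$, but
their two-sided result has the much smaller exponent $\frac{92}{1221}$.
Sankaranarayanan and Srinivas~\cite{SS} raised the two-sided exponent to
$\frac1{10}$. Mahatab~\cite[Ch.~IV, Prop.~2]{Ma} obtained
$\Omega_\pm(x^{1/6-\epsilon})$ under an unproved bound for the fourth moment of
$\Delta(x)$. We show unconditionally that values of the root mean square size are
common, with either sign.

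\begin{theorem}\label{thm:typical}
There is a $c>0$ such that, for all large $X$, each of the two sets
\[
  \big\{x\in[X,2X]:\pm\Delta(x)>c\,x^{1/6}\sqrt{\log x}\big\}
\]
has measure at least $cX$.
\end{theorem}

The extreme values are much larger. In particular, $\Delta(x)$ is not
$O(x^{1/6}\log^Bx)$ for any $B$.

\begin{theorem}\label{thm:omega}
There is a $c>0$ such that, for all large $X$ and either choice of sign, some
$x\in[X,2X]$ satisfies
\[
  \pm\Delta(x)>x^{1/6}\exp\Big(\frac{c\sqrt{\log x}}{\log\log x}\Big).
\]
\end{theorem}

\begin{remark}
For $J\ge3$, the product $\zeta(s)\zeta(2s)\cdots\zeta(Js)$ counts abelian groups
of rank at most $J$. All three theorems hold for this count, with the same proofs,
once the factors with $j>J$ are deleted throughout. This gives Ivi\'c's
conjecture for every tuple $(1,2,\ldots,J)$.
\end{remark}

\section*{Methodology and Outline of the Paper}

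We work on the line $\Re s=\frac16$. There the factor $\zeta(3s)$ lies on its
critical line, and it is responsible for the logarithm in~\eqref{eq:conj}. After
the functional equation has been applied to $\zeta(s)$ and $\zeta(2s)$, all the
other factors have real part at least $\frac23$. In \S\ref{sec:decomp} we collect
these into a function $G(t)$ and write $\Delta(x)$ as a Mellin integral.

The main difficulty is to replace $G(t)$ by a very short Dirichlet polynomial. We
do this in \S\ref{sec:mean} by bounding a moment of $\zeta(\frac12+3it)G(t)$ of
order slightly greater than $2$. The moment of order $2$ is the one
behind~\eqref{eq:HB}, and like Heath-Brown we use large value estimates and the
twelfth moment of $\zeta$. The extra room lets us interpolate with a low moment,
for which the truncation is easy.

What remains is a second moment of $\zeta$ twisted by cube roots of rational
numbers, which we evaluate in \S\ref{sec:twisted}. In \S\ref{sec:smooth} the two
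main terms of a smoothed mean square appear at a double pole. We remove the
smoothing in \S\ref{sec:sharp}. In \S\ref{sec:signs} we compute Fourier
coefficients of $x^{-1/6}\Delta(x)$ in the variable $x^{1/3}$ and deduce
Theorems~\ref{thm:typical} and~\ref{thm:omega}.

\section*{Questions for Further Research}

The best value of $\lambda$ in Theorem~\ref{thm:main} is unknown, and it would be
interesting to know whether there are further main terms. Our results do not
improve the pointwise bound of Robert and Sargos.

The variance of $x^{-1/6}\Delta(x)$ is spread evenly over about $\log x$ dyadic
ranges of frequencies. This suggests that $\Delta(x)/(x^{1/6}\sqrt{\log x})$ has
a Gaussian limiting distribution. Theorem~\ref{thm:typical} shows only that no
limit law can be concentrated on a half-line with endpoint $0$.

\section{Decomposition of $\Delta(x)$}\label{sec:decomp}

Throughout, $X$ is large, $\epsilon>0$ is arbitrarily small and may change from
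line to line, and
\[
  Y=X^{1/100},\qquad N=X^{1/10^6},\qquad\delta=\tfrac1{20000}.
\]
We put
\[
  E(x)=x^{-1/6}\Delta(x),\qquad\omega(t)=e^{-t^2/X^2}-e^{-t^2/Y^2}.
\]
Note that $0\le\omega(t)\le\min(t^2/Y^2,e^{-t^2/X^2})$ and
$t^i\omega^{(i)}(t)\ll_i1$. The convexity bound for $\zeta$ gives
\begin{equation}\label{eq:convex}
  Z(\sigma+it)\ll(1+|t|)^{3/2}\qquad(\tfrac3{20}\le\sigma\le2)
\end{equation}
away from the poles $1,\frac12,\ldots,\frac16$.

\begin{lemma}\label{lem:mellin}
For $X/2\le x\le4X$ we have
\[
  E(x)=\frac1{2\pi}\int_{-\infty}^\infty F(t)x^{it}dt+O(X^{-1/600}),\qquad
  F(t)=\frac{Z(\frac16+it)}{\frac16+it}\,\omega(t).
\]
\end{lemma}

\begin{proof}
Let $k_U(s)=\exp((s-\frac16)^2/U^2)$. The integral
$\frac1{2\pi i}\int_{(2)}u^se^{s^2/X^2}ds/s$ differs from the indicator function
of $u\ge1$ by at most $\exp(-\frac14X^2\log^2u)$. We apply this with
$u=xe^{-1/(3X^2)}/n$ and use $a(n)\ll n^\epsilon$ to get
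\[
  A(x)=\frac1{2\pi i}\int_{(2)}Z(s)k_X(s)x^s\frac{ds}s+O(X^\epsilon).
\]
Move the line to $\Re s=\frac3{20}$. Since $k_X(1/j)=1+O(X^{-2})$, the integral on
the new line is $\Delta(x)+O(X^\epsilon)$. By~\eqref{eq:convex}, the same integral
with $k_Y$ in place of $k_X$ is $O(X^{3/20}Y^{3/2})=O(X^{1/6-1/600})$, so we may
replace $k_X$ by $k_X-k_Y$. This difference vanishes at $s=\frac16$ and equals
$\omega(t)$ at $s=\frac16+it$. Moving the line to $\Re s=\frac16$ gives the lemma.
\end{proof}

Write the functional equation as $\zeta(s)=\chi(s)\zeta(1-s)$. Then
\[
  F(t)=\gamma(t)\,\omega(t)\,\zeta(\tfrac12+3it)\,G(t),
\]
where
\begin{align*}
  \gamma(t)&=\frac{\chi(\frac16+it)\chi(\frac13+2it)}{\frac16+it},\\
  G(t)&=\zeta(\tfrac56-it)\,\zeta(\tfrac23-2it)\prod_{j\ge4}\zeta(\tfrac j6+ijt).
\end{align*}
For $t\ge1$, Stirling's formula gives
\begin{equation}\label{eq:stirling}
  \gamma(t)=\frac{2^{1/6}}{\sqrt{2\pi t}}\,e^{-i\phi(t)}\big(1+O(1/t)\big),
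  \qquad\phi(t)=t\log\frac{t^3}{2\pi^3}-3t.
\end{equation}

The terms in the formal expansion of $G(t)$ are indexed by tuples
$\n=(n_j)_{j\ne3}$ of positive integers, all but finitely many equal to $1$. Put
\[
  g(\n)=n_1^{-5/6}n_2^{-2/3}\prod_{j\ge4}n_j^{-j/6},\qquad
  r(\n)=n_1n_2^2\prod_{j\ge4}n_j^{-j},\qquad
  H(\n)=\prod_{j\ne3}n_j^j.
\]
Let $\mathcal N$ be the set of tuples with $n_1,n_2,n_4,n_5,n_6\le N$ and
$\prod_{j\ge7}n_j^j\le N$. Then $H(\n)\le N^{19}$ on $\mathcal N$, $H(\n)>N$ off
$\mathcal N$, and $\sum_{\n\in\mathcal N}g(\n)\ll N^2$. We define
\begin{gather*}
  G_N(t)=\sum_{\n\in\mathcal N}g(\n)r(\n)^{it},\qquad
  F_N(t)=\gamma(t)\omega(t)\zeta(\tfrac12+3it)G_N(t),\\
  E_N(x)=\frac1{2\pi}\int_{-\infty}^\infty F_N(t)x^{it}dt.
\end{gather*}
The function $E_N$ is real, because $F_N(-t)=\overline{F_N(t)}$.
From~\eqref{eq:convex}, \eqref{eq:stirling}, and $\omega(t)\le t^2/Y^2$ we have
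\begin{equation}\label{eq:smallt}
  F_N(t)\ll\frac{N^2t^2}{Y^2},\qquad
  \int_{|t|\le5Y^{1/2}}\big(|F(t)|^2+|F_N(t)|^2\big)dt\ll\frac{N^4}Y.
\end{equation}

All of our results rest on the following approximation, which is proved in the
next section.

\begin{proposition}\label{prop:approx}
We have $\displaystyle\int_{X/2}^{4X}|E(x)-E_N(x)|^2\frac{dx}x\ll N^{-2\delta}$.
\end{proposition}

\section{Mean Values on the Line $\Re s=\frac16$}\label{sec:mean}

In this section $\|f\|_q=(\frac1T\int_T^{2T}|f(t)|^qdt)^{1/q}$, and $U\lesssim V$
means $U\ll_\epsilon T^\epsilon V$. We use four known estimates:
\begin{gather}
  \int_0^T|\zeta(\tfrac12+it)|^4dt\lesssim T,\qquad
  \int_0^T|\zeta(\tfrac12+it)|^{12}dt\lesssim T^2,\label{eq:online}\\
  \int_0^T|\zeta(\tfrac23+it)|^{19/2}dt\lesssim T,\qquad
  \int_0^T|\zeta(\tfrac56+it)|^{26}dt\lesssim T.\label{eq:offline}
\end{gather}
The first is classical and the second is due to Heath-Brown~\cite{HB78}. The last
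two are contained in~\cite[Theorem~8.4]{Iv85}, which allows the exponents
$\frac{19}2$ and $\frac{188}7$. H\"older's inequality with these estimates does
not suffice for us, since $\frac14+\frac4{19}+\frac1{13}>\frac12$. The next lemma
supplies what is missing: the factors on the line $\frac56$ can be large only on
very sparse sets.

\begin{lemma}\label{lem:large}
If $|\zeta(\frac56+it)|\ge V$ on a subset of $[T,2T]$ of measure $T/K$, then
\[
  V\lesssim1+(K^7/T^4)^{1/36}.
\]
\end{lemma}

\begin{proof}
Let $D_M(t)=\max_{M'\le2M}|\sum_{M<n\le M'}n^{-it}|$. The approximate functional
equation~\cite[(4.12.4)]{Ti}, with both sums of length $\sqrt{t/2\pi}$, and
partial summation give
\[
  \zeta(\tfrac56+it)\ll1+\sum_M\big(M^{-5/6}+T^{-1/3}M^{-1/6}\big)D_M(t)
  \ll1+\sum_MM^{-5/6}D_M(t),
\]
where $M\le T^{1/2}$ runs over powers of $2$. So either $V\ll1$, or there is an
$M$ such that $D_M(t)\gg VM^{5/6}/\log T$ on a set of measure $\gg T/(K\log T)$.
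If $M\le T^\epsilon$, the trivial bound gives $V\ll T^\epsilon$. Otherwise choose
$k$ with $M^k\le T<M^{k+1}$, so that $2\le k\le1/\epsilon$.

Completing the sum shows that
\[
  D_M(t)\le\int_{-1/2}^{1/2}\Big|\sum_{M<n\le2M}e(n\theta)n^{-it}\Big|
  \min(M,|\theta|^{-1})\,d\theta.
\]
The mean value theorem for Dirichlet polynomials therefore gives
$\int_T^{2T}D_M(t)^{2l}dt\lesssim(T+M^l)M^l$ for each fixed $l$. The choices
$l=k$ and $l=k+1$ yield
\[
  V\lesssim K^{1/(2k)}M^{-1/3},\qquad V\lesssim(K/T)^{1/(2k+2)}M^{1/6}.
\]
Multiplying the first bound by the square of the second, we find that
\[
  V^3\lesssim\Big(KT^{-\frac{2k}{3k+1}}\Big)^{\frac{3k+1}{2k(k+1)}}.
\]
For $k\ge2$ we have $\frac{2k}{3k+1}\ge\frac47$ and
$\frac{3k+1}{2k(k+1)}\le\frac7{12}$. Hence $V^3\lesssim1+(KT^{-4/7})^{7/12}$.
\end{proof}

\begin{proposition}\label{prop:moment}
For $T\ge2$ we have $\|\zeta(\frac12+3it)G(t)\|_{51/25}\lesssim1$.
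\end{proposition}

\begin{proof}
The factors of $G$ with $j\ge6$ contribute $O(\log T)$. Put
$(\sigma_1,\ldots,\sigma_5)=(\frac56,\frac23,\frac12,\frac23,\frac56)$. Divide
$[T,2T]$ into $O(\log^5T)$ sets, on each of which
\[
  V_j\le\max\big(1,|\zeta(\sigma_j+ijt)|\big)<2V_j\qquad(1\le j\le5)
\]
for certain powers of two $V_j$. Consider one of these sets, of measure $T/K$,
and put $\Pi=(V_1\cdots V_5)^2$. It is enough to show that
$\Pi\lesssim K^{50/51}$.

By~\eqref{eq:online} and~\eqref{eq:offline},
\[
  V_3\lesssim\min\big(K^{1/4},(TK)^{1/12}\big),\qquad
  V_2,V_4\lesssim K^{2/19},\qquad V_1,V_5\lesssim K^{1/26}.
\]
If $K\le T^{4/7}$, Lemma~\ref{lem:large} gives $V_1,V_5\lesssim1$, and so
$\Pi\lesssim K^{1/2+8/19}=K^{35/38}$.

If $K>T^{4/7}$, we take the geometric mean of the bound in Lemma~\ref{lem:large}
and the bound $K^{1/26}$, with weights $\frac38$ and $\frac58$. This gives
$V_1,V_5\lesssim(K^7/T^4)^{1/96}K^{5/208}$. Therefore
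\[
  \Pi\lesssim(TK)^{1/6}\cdot K^{8/19}\cdot K^{7/24+5/52}\,T^{-1/6}.
\]
The powers of $T$ cancel, and the exponent of $K$ is $0.9755\ldots$, which is less
than $\frac{50}{51}=0.9803\ldots$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:approx}]
Let $T\ge Y^{1/2}$ and $D(t)=\zeta(\frac12+3it)(G(t)-G_N(t))$. Write
$G=f_1f_2f_4f_5f_6f_7$, where $f_j$ is the zeta factor of index $j$ for $j\le6$,
and $f_7$ is the product of the remaining factors. Then $G_N=\prod f_j^*$, where
$f_j^*$ is the Dirichlet series of $f_j$ cut off at $N$.

We first bound a high moment. Since $N^{24}\le T$, the mean value theorem gives
$\|f_j^*\|_{48}\ll1$ for $j=1,2,4,5$. Also $f_6^*f_7^*\ll\log N$. By H\"older's
inequality and the fourth moment, $\|\zeta(\frac12+3it)G_N\|_3\lesssim1$. With
Proposition~\ref{prop:moment}, this gives $\|D\|_{51/25}\lesssim1$.

Next we bound a low moment. For $j\le6$, the function $f_j$ differs from its
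Dirichlet series cut off at $10T$ by $O(T^{-2/3})$ \cite[Theorem~4.11]{Ti}. The
mean value theorem then gives $\|f_j-f_j^*\|_2\ll N^{-1/6}$. The Dirichlet series
of $\prod_{j\ge7}\zeta(js)$ converges absolutely for $\Re s>\frac17$, so
$f_7-f_7^*\ll N^{-1/50}$. All of $\|f_j\|_2$, $\|f_j^*\|_2$, and
$\|\zeta(\frac12+3it)\|_2$ are $\lesssim1$. Telescoping writes $D$ as a sum of six
products of seven factors, each product containing one difference $f_j-f_j^*$.
H\"older's inequality now gives $\|D\|_{2/7}\lesssim N^{-1/50}$.

Since $\frac12=\frac1{307}\cdot\frac72+\frac{306}{307}\cdot\frac{25}{51}$, one more
use of H\"older's inequality gives $\|D\|_2\lesssim N^{-1/15350}$. Thus
\[
  \int_T^{2T}|F(t)-F_N(t)|^2dt\lesssim N^{-2/15350}e^{-T^2/X^2}.
\]
Sum this over dyadic $T\ge Y^{1/2}$ and use~\eqref{eq:smallt} for small $t$. We
obtain $\int_{\mathbb R}|F-F_N|^2dt\ll N^{-2\delta}$. The proposition follows from
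Lemma~\ref{lem:mellin} and Plancherel's theorem.
\end{proof}

\section{A Twisted Second Moment}\label{sec:twisted}

\subsection{Twists by cube roots}

For a positive rational $\rho=h/k$ in lowest terms, define
\[
  \mathcal M_\rho(\tau,z)=\frac{\zeta(1+2z)}{(hk)^{1/2+z}}
  +\Big(\frac\tau{2\pi}\Big)^{-2z}\frac{\zeta(1-2z)}{(hk)^{1/2-z}}.
\]
This is holomorphic at $z=0$. For irrational $\rho$, put $\mathcal M_\rho=0$.
Formulas of the following kind go back to Ingham~\cite{In}, and for rational
twists our proof is the standard one; compare~\cite{Yo}. Liouville's inequality
handles the irrational twists.

\begin{lemma}\label{lem:twisted}
Let $1\le B\le T^{1/100}$. Suppose that $\rho>0$, that $\rho^3$ is a quotient of
two positive integers not exceeding $B$, and that $-B\le\beta\le B$. Let $W$ be
smooth and supported in $[T,4T]$, with $W^{(i)}\ll_i(B/T)^i$ for $i\ge0$. Then
\[
  \int\zeta(\tfrac12+i\beta+i\tau)\zeta(\tfrac12+i\beta-i\tau)\rho^{i\tau}W(\tau)\,d\tau
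  =\int\mathcal M_\rho(\tau,i\beta)W(\tau)\,d\tau+O(T^{3/4}).
\]
\end{lemma}

\begin{proof}
By continuity we may assume $\beta\ne0$. Let
$L(s)=\zeta(s+i\tau)\zeta(s-i\tau)$ and
$\Gamma_\tau(s)=\pi^{-s}\Gamma(\frac{s+i\tau}2)\Gamma(\frac{s-i\tau}2)$. The
function $\Lambda=\Gamma_\tau L$ is invariant under $s\mapsto1-s$. Hence
\[
  L(\tfrac12+i\beta)=\sum_\pm\frac1{2\pi i}\int_{(1/2+\epsilon)}
  \frac{\Lambda(\frac12\pm i\beta+z)}{\Gamma_\tau(\frac12+i\beta)}\,e^{z^2}\frac{dz}z
  +O(T^{-1}),
\]
where the error comes from the poles of $\Lambda$, at which $e^{z^2}$ is tiny. For
$|s|,|s'|\le\tau^{1/3}$ with bounded real parts, Stirling's formula gives
\[
  \frac{\Gamma_\tau(s')}{\Gamma_\tau(s)}=\Big(\frac\tau{2\pi}\Big)^{s'-s}
  \Big(1+O\Big(\frac{1+|s|^2+|s'|^2}\tau\Big)\Big).
\]
With $\Phi(u)=\frac1{2\pi i}\int_{(1)}u^{-z}e^{z^2}dz/z$, it follows that
\[
  L(\tfrac12+i\beta)=\sum_\pm\Big(\frac\tau{2\pi}\Big)^{-i\beta\pm i\beta}
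  \sum_{m,n\ge1}\frac{(n/m)^{i\tau}}{(mn)^{1/2\pm i\beta}}\,
  \Phi\Big(\frac{2\pi mn}\tau\Big)+O(B^2T^{-1/2+\epsilon}).
\]
Multiply by $\rho^{i\tau}W(\tau)$ and integrate. The error term is acceptable.

Consider first the terms with $m/n\ne\rho$. By the decay of $\Phi$ and repeated
integration by parts, they are negligible unless
\begin{equation}\label{eq:near}
  mn\le T^{1+\epsilon},\qquad|\log(\rho n/m)|\le BT^{\epsilon-1}.
\end{equation}
Let $m_0/n_0$ be $m/n$ in lowest terms. The number $(\rho n_0/m_0)^3\ne1$ is a
quotient of two integers not exceeding $B\max(m_0,n_0)^3$. So~\eqref{eq:near}
forces $\max(m_0,n_0)^3\gg T^{1-\epsilon}B^{-2}$. Since
$m_0/n_0\asymp\rho\in[B^{-1/3},B^{1/3}]$, we get
$\sqrt{m_0n_0}\gg T^{1/3-\epsilon}/B$.

If $m_0/n_0$ and $m_0'/n_0'$ are distinct fractions satisfying~\eqref{eq:near},
then $m_0n_0'\asymp m_0'n_0\ll T^{1+\epsilon}$. Their logarithms therefore differ
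by $\gg T^{-1-\epsilon}$, and so there are $O(BT^{2\epsilon})$ such fractions.
Each contributes $O(T\log T/\sqrt{m_0n_0})$. The total is
$O(B^2T^{2/3+4\epsilon})=O(T^{3/4})$.

Terms with $m/n=\rho$ exist only when $\rho=h/k$ is rational. They are
$(m,n)=(hl,kl)$ with $l\ge1$, and their sum is
\[
  \sum_\pm\frac{(\tau/2\pi)^{-i\beta\pm i\beta}}{(hk)^{1/2\pm i\beta}}\,
  \frac1{2\pi i}\int_{(1)}\zeta(1\pm2i\beta+2z)
  \Big(\frac\tau{2\pi hk}\Big)^ze^{z^2}\frac{dz}z.
\]
Move the line to $\Re z=-\frac12$, where the contribution is $O(BT^{-1/2})$. The
poles at $z=0$ give $\mathcal M_\rho(\tau,i\beta)$. The poles at $z=\mp i\beta$
give $\mp(2i\beta)^{-1}e^{-\beta^2}(\tau/2\pi)^{-i\beta}(hk)^{-1/2}$, and these
cancel.
\end{proof}

\subsection{The arithmetic factor}

Write $\n\sim\n'$ if $r(\n)/r(\n')$ is the cube of a rational number, and let
$h/k$ be that number in lowest terms. Define
\[
  R^\pm(v)=\sum_{\n\sim\n'}
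  \frac{g(\n)g(\n')\,(r(\n)r(\n'))^{v/2}}{(hk)^{1/2\pm3v/2}}.
\]
Let $R_N^\pm(v)$ be the same sum restricted to $\n,\n'\in\mathcal N$, and put
$\nu=\frac1{120}$.

\begin{lemma}\label{lem:R}
In the strip $|\Re v|\le\nu$ the series $R^\pm(v)$ converge absolutely and
uniformly, and $R_N^\pm(v)=R^\pm(v)+O(N^{-\nu})$. Moreover
$R^\pm(0)=\mathfrak S>0$.
\end{lemma}

\begin{proof}
Write $H=H(\n)$ and $H'=H(\n')$. We have $r(\n)^{\pm1}\le H$ and $(hk)^3\le HH'$,
so each term is at most $g(\n)g(\n')(hk)^{-1/2}(HH')^\nu$ in modulus. Since $H>N$
off $\mathcal N$, the first two claims follow from the convergence of
\[
  \sum_{\n\sim\n'}g(\n)g(\n')(hk)^{-1/2}(HH')^{2\nu}.
\]
This sum is an Euler product. In the factor at $p$, each occurrence of $p$ in a
coordinate of $\n$ or $\n'$ carries a weight of at most $p^{-3/5}$. For the
coordinate $j\ge4$ the weight is $p^{-3j/20}$, so the weights of all the
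coordinates add up to $O(p^{-3/5})$. Terms with two or more occurrences of $p$
thus contribute $O(p^{-6/5})$. A term with exactly one occurrence has
$r(\n)\ne r(\n')$, and hence $hk\ge p$. These terms contribute $O(p^{-11/10})$.
Each factor is therefore $1+O(p^{-11/10})$.

At $v=0$ the factor at $p$ is the constant term in $\theta$ of
\[
  \bigg|\Big(1-\frac{e(-\theta)}{p^{5/6}}\Big)\Big(1-\frac{e(-2\theta)}{p^{2/3}}\Big)
  \prod_{j\ge4}\Big(1-\frac{e(j\theta)}{p^{j/6}}\Big)\bigg|^{-2}
  \sum_{l\in\mathbb Z}\frac{e(3l\theta)}{p^{|l|/2}}.
\]
The last sum is $(1-1/p)|1-p^{-1/2}e(3\theta)|^{-2}$, which gives the product in
Remark~\ref{rem:constants}. It is positive because all terms of $R^\pm(0)$ are.
\end{proof}

We define real constants $\alpha,\alpha'$ by the Laurent expansion
\begin{equation}\label{eq:alpha}
\begin{split}
  \mathcal R(v)&:=\frac{2^{1/3}(2\pi^3)^v}{12\pi^2v}
  \Big(2\zeta(1+3v)R^+(v)+\Big(\frac{2\pi}3\Big)^{3v}\zeta(1-3v)R^-(v)\Big)\\
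  &=\frac\alpha{v^2}+\frac{\alpha'}v+O(1).
\end{split}
\end{equation}
In particular, $\alpha=2^{1/3}\mathfrak S/(36\pi^2)$.

\section{Smooth Second Moment}\label{sec:smooth}

\begin{theorem}\label{thm:smooth}
Let $w\ge0$ be smooth and supported in $[\frac12,4]$, with $w^{(i)}\ll_iN^i$ for
$i\ge0$. Then
\[
  \int w\Big(\frac xX\Big)E(x)^2\frac{dx}x
  =\int w\Big(\frac xX\Big)(\alpha\log x+\alpha')\frac{dx}x
  +O\big(N^{-\delta}\log X\big).
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:approx} and the Cauchy--Schwarz inequality, it is enough
to prove this with $E_N$ in place of $E$. Call the resulting integral $I$, and let
$\tilde w(v)=\int w(x)x^{v-1}dx$. Then
\[
  I=\frac2{4\pi^2}\int_{-\infty}^\infty\tilde w(iu)X^{iu}
  \int_0^\infty F_N(t+\tfrac u2)\overline{F_N(t-\tfrac u2)}\,dt\,du,
\]
where the factor $2$ appears because the inner integrand is even in $t$. We have
$\tilde w(iu)\ll_i\min(1,(N/|u|)^i)$, so we may restrict to $|u|\le N^2$ at a cost
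of $O(1/X)$.

Insert a smooth partition of unity in $t$, with pieces supported in $[T,4T]$ for
dyadic $T$. By~\eqref{eq:smallt}, the pieces with $T<Y^{1/2}$ contribute
$O(N^6/Y)$ in total. On the other pieces, \eqref{eq:stirling} and
$\phi'(t)=\log(t^3/2\pi^3)$ give
\[
  (\gamma\omega)(t+\tfrac u2)\,\overline{(\gamma\omega)(t-\tfrac u2)}
  =\frac{2^{1/3}}{2\pi t}\Big(\frac{t^3}{2\pi^3}\Big)^{-iu}\omega(t)^2+O(N^2T^{-2}).
\]
The error here contributes $O(N^8T^{-1+\epsilon})$ to $I$. Next expand
\[
  G_N(t+\tfrac u2)\overline{G_N(t-\tfrac u2)}
  =\sum_{\n,\n'\in\mathcal N}g(\n)g(\n')\big(r(\n)r(\n')\big)^{iu/2}
  \Big(\frac{r(\n)}{r(\n')}\Big)^{it}.
\]
To each term apply Lemma~\ref{lem:twisted} with
\[
  \tau=3t,\qquad\beta=\tfrac32u,\qquad\rho^3=r(\n)/r(\n'),\qquad B=N^{38}.
\]
This is allowed because $T\ge Y^{1/2}=N^{5000}$. The errors contribute
$O(N^6T^{-1/4})$ for each $T$, and so $O(N^6Y^{-1/8})$ in all.

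In the main terms we have
$\mathcal M_\rho(3t,\frac32iu)\ll\log(X+|u|)+|\log t|$. We may therefore restore
the pieces with $T<Y^{1/2}$, on which $\omega(t)\le t^2/Y^2$, and then the range
$|u|>N^2$, within the same error. Put
\[
  \Psi(z)=\int_0^\infty\omega(t)^2t^{-z}\frac{dt}t,
\]
which is holomorphic for $\Re z<4$. With $v=iu$, we arrive at
\begin{equation}\label{eq:Iv}
  I=\frac{2^{1/3}}{2\pi^2}\cdot\frac1{2\pi i}\int_{(0)}\tilde w(v)(2\pi^3X)^v
  \big(\mathcal A^+(v)\Psi(3v)+\mathcal A^-(v)\Psi(6v)\big)dv+O(N^{-1}),
\end{equation}
where
\[
  \mathcal A^+(v)=\zeta(1+3v)R_N^+(v),\qquad
  \mathcal A^-(v)=\Big(\frac{2\pi}3\Big)^{3v}\zeta(1-3v)R_N^-(v).
\]
Since $R_N^+(0)=R_N^-(0)$, the residues of $\mathcal A^\pm$ at $0$ are opposite.
The integrand is thus holomorphic at $v=0$, and we move the line to $\Re v=-\nu$.

Expanding $\omega(t)^2$ into three Gaussians gives
\[
  \Psi(z)=\tfrac12\Gamma(-\tfrac z2)\big(U_0^{-z}-2U_1^{-z}+U_2^{-z}\big),
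\]
with $U_0=X/\sqrt2$ and $U_1\asymp U_2\asymp Y$. The gamma function decays
exponentially on vertical lines, while $\tilde w$ and $R_N^\pm$ are bounded. So
the terms with $U_1$ and $U_2$ contribute $O((Y^6/X)^\nu)$. In the terms with
$U_0$ we move the line to $\Re v=\nu$, where the integral is $O(X^{-2\nu})$. What
is left is the negative of the residue at $v=0$. Now
\[
  -\tfrac12\Gamma(-\tfrac z2)U_0^{-z}=\frac1z+\eta+O(z)\qquad(z\to0)
\]
for some $\eta$ depending on $X$. The constant $\eta$ multiplies
$\mathcal A^++\mathcal A^-$, which is holomorphic at $0$, and the terms $O(z)$
cancel the simple poles of $\mathcal A^\pm$. Neither affects the residue. Hence
\[
  I=\frac{2^{1/3}}{2\pi^2}\Res_{v=0}\tilde w(v)(2\pi^3X)^v
  \Big(\frac{\mathcal A^+(v)}{3v}+\frac{\mathcal A^-(v)}{6v}\Big)+O(N^{-1}).
\]
By Lemma~\ref{lem:R} and Cauchy's formula on the circle $|v|=1/\log X$, replacing
$R_N^\pm$ by $R^\pm$ costs $O(N^{-\nu}\log X)$. The main term is then
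\[
  \Res_{v=0}\tilde w(v)X^v\mathcal R(v)
  =\int w\Big(\frac xX\Big)(\alpha\log x+\alpha')\frac{dx}x.\qedhere
\]
\end{proof}

\section{Sharp Second Moment}\label{sec:sharp}

The weights in Theorem~\ref{thm:smooth} may vary on the scale $1/N$, so
positivity is enough to remove them.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose weights $w_\pm$ as in Theorem~\ref{thm:smooth} with
\[
  w_-(u)\le u^{4/3}\mathbf 1_{[1,2]}(u)\le w_+(u),
\]
and with equality unless $u$ is within $1/N$ of $1$ or $2$. Since
$\Delta(x)^2dx=x^{4/3}E(x)^2dx/x$, applying the theorem to both weights gives
\[
  \int_X^{2X}\Delta(x)^2dx=\int_X^{2X}x^{1/3}(\alpha\log x+\alpha')\,dx
  +O\big(X^{4/3}N^{-\delta}\log X\big).
\]
Here $N^{-\delta}\log X\ll X^{-\lambda}$ with $\lambda=10^{-11}$. Replace $X$ by
$X/2,X/4,\ldots$ and add. This proves the theorem with
\begin{equation}\label{eq:CC}
  C=\tfrac34\alpha,\qquad C'=\tfrac34\alpha'-\tfrac9{16}\alpha.
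\end{equation}
\end{proof}

\section{Large Values of Both Signs}\label{sec:signs}

Fix a smooth $w\ge0$ supported in $[1,2]$ with $\int w(x)\,dx/x=1$. In this
section we use the probability measure and the variable
\[
  d\mu=w\Big(\frac xX\Big)\frac{dx}x,\qquad y=\Big(\frac{27x}4\Big)^{1/3}.
\]
Integration by parts gives
\begin{equation}\label{eq:orth}
  \int e(\xi y)\,d\mu\ll|\xi|^{-1}X^{-1/3}\qquad(\xi\ne0).
\end{equation}

\subsection{Fourier coefficients}

For rational $\xi>0$ put
\[
  b(\xi)=\sum_{\substack{\n\in\mathcal N,\ m\ge1\\r(\n)=(m\xi)^3}}\frac{g(\n)}{\sqrt m}.
\]
Then $b(\xi)\ge0$, and the tuple $\n=(1,1,\ldots)$ shows that
$b(1/m)\ge m^{-1/2}$.

\begin{lemma}\label{lem:fourier}
We have $\int E\,d\mu\ll N^{-\delta}$. If $\xi=j/q$ with integers $1\le q\le N$
and $1\le j\le N^2$, then
\[
  \int E(x)e(-\xi y)\,d\mu=\kappa\,e^{-i\pi/4}\,b(\xi)+O(N^{-\delta}),
  \qquad\kappa=\frac{2^{1/6}}{2\pi\sqrt3}.
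\]
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:approx} we may replace $E$ by $E_N$. The first claim then
follows from~\eqref{eq:smallt}, since
$\int E_N\,d\mu=\frac1{2\pi}\int F_N(t)\tilde w(it)X^{it}dt\ll N^2/Y^2$.

For the second, let $T=\xi X^{1/3}$ and $S(t)=\int x^{it}e(-\xi y)\,d\mu$. We must
evaluate $\frac1{2\pi}\int F_N(t)S(t)\,dt$. For $t>0$, the phase
$t\log x-2\pi\xi y$ is stationary at $x_t=t^3/(2\pi^3\xi^3)$. Its value there is
$\phi(t)-3t\log\xi$, and its second derivative with respect to $\log x$ is $-t/3$.

If $t\notin[3T,6T]$, there is no stationary point near the support of $\mu$, and
$S(t)\ll_A(T+|t|)^{-A}$. If $t\in[3T,6T]$, stationary phase gives
\[
  S(t)=\sqrt{6\pi/t}\;e^{-i\pi/4}e^{i\phi(t)}\xi^{-3it}\,w(x_t/X)+O(T^{-3/2}).
\]
In this range $\omega(t)=1+O(1/T)$ and
$\zeta(\frac12+3it)=\sum_{m\le10T}m^{-1/2-3it}+O(T^{-1/2})$. Together
with~\eqref{eq:stirling}, this shows that the integral we want is
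\[
  \frac{2^{1/6}\sqrt3}{2\pi}\,e^{-i\pi/4}\sum_{\n\in\mathcal N}\sum_{m\le10T}
  \frac{g(\n)}{\sqrt m}\int\Big(\frac{r(\n)}{(m\xi)^3}\Big)^{it}
  w\Big(\frac{x_t}X\Big)\frac{dt}t+O(N^2T^{-1/2}).
\]
The rational number $r(\n)/(m\xi)^3$ has numerator at most $N^{22}$. If it is not
$1$, its logarithm is $\gg N^{-22}$ in modulus. As $T\ge X^{1/3}/N$, the integral
is then negligible. If it is $1$, the condition $m\le10T$ is automatic and the
integral equals $\frac13$.
\end{proof}

\subsection{Values of typical size}

We bound $\int|E|\,d\mu$ from below by testing against a trigonometric polynomial.
The passage from there to both signs follows Heath-Brown and Tsang~\cite{HBT}.

\begin{lemma}\label{lem:fourth}
Let $M=\lfloor N^\delta\rfloor$ and $P(y)=\sum_{m\le M}m^{-1/2}e(y/m)$. Then
$\int|P|^4d\mu\ll\log^2X$.
\end{lemma}

\begin{proof}
The nonzero frequencies of $|P|^4$ are at least $M^{-4}$ in modulus.
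By~\eqref{eq:orth}, the integral differs by $o(1)$ from the mean of $|P|^4$ over
the period $M!$. View $P$ as a trigonometric polynomial in $y/M!$ and split it
into dyadic blocks of frequencies. There are $O(\log M)$ blocks $P_L$, each
supported on a range $L<m\le2L$. The Littlewood--Paley
inequality~\cite[Ch.~XV]{Zy} and Minkowski's inequality give
$\|P\|_4^2\ll\sum_L\|P_L\|_4^2$, with norms taken over a period. So it is enough
to show that
\[
  \frac1{m_1}+\frac1{m_2}=\frac1{m_3}+\frac1{m_4},\qquad L<m_i\le2L,
\]
has $O(L^2)$ solutions.

This is clear for the solutions with $\{m_1,m_2\}=\{m_3,m_4\}$. In any solution
$m_1\mid m_2m_3m_4$, so $\gcd(m_1,m_j)\ge L^{1/3}$ for some $j\ne1$. There are
$O(L^{5/3})$ such pairs $(m_1,m_j)$. In a nontrivial solution, the other two
variables $u,v$ then satisfy $1/u\pm1/v=h/k$ with given integers $h\ne0$ and
$1\le k\le4L^2$. This reads $(hu-k)(hv\mp k)=\pm k^2$, which has $O(L^\epsilon)$
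solutions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:typical}]
Here all norms refer to $\mu$. By Lemma~\ref{lem:fourier},
\[
  \Big|\int E\overline P\,d\mu\Big|\ge\kappa\sum_{m\le M}\frac1m-O(1)\gg\log X.
\]
H\"older's inequality and Lemma~\ref{lem:fourth} give
$\|E\|_{4/3}\gg\sqrt{\log X}$. Theorem~\ref{thm:smooth} gives
$\|E\|_2\ll\sqrt{\log X}$. Since $\|E\|_{4/3}^2\le\|E\|_1\|E\|_2$, it follows that
$\|E\|_1\gg\sqrt{\log X}$.

As $\int E\,d\mu=o(1)$, there is a $c'>0$ such that
$\int\max(\pm E,0)\,d\mu\ge2c'\sqrt{\log X}$ for both signs. By the
Cauchy--Schwarz inequality,
\[
  c'\sqrt{\log X}\le\mu\big\{\pm E>c'\sqrt{\log X}\big\}^{1/2}\,\|E\|_2.
\]
Both sets therefore have $\mu$-measure $\gg1$, and so Lebesgue measure $\gg X$.
\end{proof}

\subsection{Extreme values}

The frequencies $1/m$ are commensurable, so many of them can be aligned at once.
To control the sign we use a modulus composed of primes from one residue class, a
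device of Hardy and Littlewood~\cite{HL}.

\begin{lemma}\label{lem:sieve}
Let $\ell$ be a prime and let $Q$ be squarefree and coprime to $\ell$. Then, with
an absolute implied constant,
\[
  \sum_{j\ge1,\ \ell\mid j}b(j/Q)\ll\ell^{-7/6}\sum_{m\mid Q}m^{-1/2}.
\]
\end{lemma}

\begin{proof}
Drop the condition $\n\in\mathcal N$. The sum becomes the sum of $g(\n)m^{-1/2}$
over all $(\n,m)$ such that, for each prime $p$, the $p$-adic valuation of
$r(\n)/m^3$ is $3l_p$ for an integer $l_p$. Here $l_\ell\ge1$, $l_p\ge-1$ for
$p\mid Q$, and $l_p\ge0$ otherwise. This is an Euler product.

In the factor at $p$, the terms in which $p$ divides no coordinate of $\n$
contribute $\mathbf 1_{p\ne\ell}+\mathbf 1_{p\mid Q}\,p^{-1/2}$. If $p$ occurs
exactly once in $\n$, the valuation of $r(\n)$ is one of $1,2,-4,-5,-6,\ldots$.
None of these is admissible by itself, so $p\mid m$, and these terms contribute
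$O(p^{-2/3-1/2})$. The remaining terms contribute $O(p^{-4/3})$. Multiplying over
$p$ gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:omega}]
Fix a prime $\ell\ge3$ so large that the left side in Lemma~\ref{lem:sieve} is at
most $\frac18\sum_{m\mid Q}m^{-1/2}$. Let $Q$ be the product of the primes
$p\le\frac\delta2\log N$ with $p\equiv1\pmod\ell$. Then $Q\le N^\delta$ by
Chebyshev's bound. The prime number theorem for progressions gives
\begin{equation}\label{eq:Sigma}
  \Sigma:=\sum_{m\mid Q}m^{-1/2}=\prod_{p\mid Q}(1+p^{-1/2})
  \ge\exp\Big(\frac{c''\sqrt{\log X}}{\log\log X}\Big)
\end{equation}
for some $c''>0$. Consider the kernels
\[
  \mathcal K_\pm(\theta)=(1\pm\cos2\pi\theta)\sum_{|l|<Q}\Big(1-\frac{|l|}Q\Big)e(\ell l\theta)
  =\sum_{|j|\le\ell Q}k_j^\pm e(j\theta).
\]
They are nonnegative, since the sum over $l$ is a Fej\'er kernel. Their
coefficients are real and even in $j$, with $k_0^\pm=1$ and
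$\sum_j|k_j^\pm|=2Q$. By~\eqref{eq:orth} and Lemma~\ref{lem:fourier},
\begin{gather*}
  \int\mathcal K_\pm(y/Q)\,d\mu=1+o(1),\\
  \int E(x)\,\mathcal K_\pm(y/Q)\,d\mu=\sqrt2\,\kappa\sum_{j\ge1}k_j^\pm\,b(j/Q)+O(1).
\end{gather*}
If $\ell\mid j$ then $|k_j^\pm|\le1$, and otherwise $\pm k_j^\pm\ge0$. For each
$m\mid Q$, the integer $j=Q/m$ has the form $\ell l+1$ with $0\le l\le Q/3$, so
$\pm k_j^\pm=\frac12(1-l/Q)\ge\frac14$. Therefore
\[
  \pm\sum_{j\ge1}k_j^\pm\,b(j/Q)\ge\frac14\sum_{m\mid Q}b(1/m)-\sum_{\ell\mid j}b(j/Q)
  \ge\frac\Sigma8.
\]
Since $\mathcal K_\pm\ge0$, we conclude that $\pm E(x)\gg\Sigma$ for some
$x\in[X,2X]$. The theorem now follows from~\eqref{eq:Sigma}.
\end{proof}

\end{document}
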